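\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\con}[1]{\textbf{\textup{#1}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
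\newtheorem{remark}[theorem]{Remark}

\title[Representation stability, coherence, and polynomial coefficients]{Representation stability, coherence, and polynomial coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Miller--Patzt--Petersen theorem on representation stability with polynomial coefficients. Earlier arguments begin by showing that the central stability complex of the coefficients is highly acyclic. We show that this step can be left out. Quillen's spectral sequence argument still works when the abutment is merely presented in finite degree, and this weaker property follows from one short exact sequence. A separate short argument recovers the explicit stable ranges, and treats both of the usual connectivity hypotheses at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

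\subsection{Representation stability with twisted coefficients}

Suppose we are given compatible group extensions
\[1\longrightarrow N_n\longrightarrow G_n\longrightarrow Q_n\longrightarrow 1\]
and compatible $G_n$-representations $A_n$. A good example to keep in mind is the braid group $G_n$, its pure subgroup $N_n$, and the Burau representation $A_n$. The groups $H_i(N_n;A_n)$ typically grow with $n$. One can nevertheless hope that, once the actions of the groups $Q_n$ are taken into account, all of their generators and relations occur for bounded $n$. This form of representation stability is called \emph{presentation in finite degree}.

The main theorem of Miller--Patzt--Petersen \cite[Theorem A]{MPP} establishes it for polynomial coefficients. Its hypotheses are a connectivity condition \con{H3} and an algebraic condition called degree-wise coherence, both recalled in Section \ref{sec:prelim}. The purpose of this paper is to give a simpler proof.

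\begin{atheorem}\label{thm:main}
Let $1\to\cN\to\cG\to\cQ\to1$ be a stability short exact sequence with $\cG$ and $\cQ$ braided. Suppose that $\cG$ satisfies \con{H3} and that $U\cQ$ is degree-wise coherent. If $A$ is a $U\cG$-module of finite polynomial degree, then for each $i\ge0$ the $U\cQ$-module $H_i(\cN;A)$ is presented in finite degree.
\end{atheorem}

The statement in \cite{MPP} also assumes \con{H3} for $\cQ$, which we will not need.

\subsection{The method}

Quillen's argument, as adapted by Putman--Sam \cite{PS} and Patzt \cite{Pa}, uses a spectral sequence
\[E^2_{p,q}=H_p^\cQ(H_q(\cN;A))\Longrightarrow \HH_{p+q}(\cN;C^\cG(A)).\]
Here $C^\cG$ denotes central stability chains and $H^\cQ_p$ denotes central stability homology. The argument is normally run knowing that the abutment is zero for large $n$. For this one needs a vanishing theorem for the homology of $C^\cG(A)$, and that is where the work lies. Miller--Patzt--Petersen \cite[Section 3.1]{MPP} prove such a theorem by comparing the spectral sequences of two further double complexes. Putman \cite[Theorem 6.4]{Pu} proves one for weakly forward Cohen--Macaulay ordered simplicial complexes, by interpolating between the given coefficient system and a constant one and analyzing each step.

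Our proof of Theorem \ref{thm:main} uses no vanishing theorem for $C^\cG(A)$. It consists of two observations.
\begin{enumerate}
\item It suffices for the abutment to be presented in finite degree. Stabilization acts by zero on the $E^2$-page, so an entry that is generated in finite degree already vanishes for large $n$.
\item After discarding small ranks, $C^\cG(A)$ embeds in a complex that is highly acyclic by \con{H3}, and each term of the quotient is induced from an iterated extension of modules of smaller polynomial degree. By induction, the $\cN$-homology of each term is presented in finite degree.
\end{enumerate}
Coherence carries presentation in finite degree from the terms of a complex to its hyperhomology. We therefore never have to look at the differential of the quotient, which any proof of vanishing by this route would have to do.

\begin{remark}
The tools in Section \ref{sec:prelim} are known, and we prove them only to be self-contained. Induction on polynomial degree goes back to Dwyer \cite{Dw}. Deducing vanishing from finite generation and a null-homotopy is an idea of Church--Ellenberg--Farb--Nagpal \cite{CEFN}, also used in \cite{PS}. Coherence as a substitute for the noetherian property was developed by Li \cite{Li} and Ramos \cite{Ra}. The comparison map in (2) appears in \cite[Section 3.1]{MPP}, and a version of it underlies \cite{Pu}. To our knowledge, what is new is the weakened hypothesis on the abutment and its use to bypass the vanishing theorem.
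\end{remark}

\subsection{Stable ranges}

Vanishing theorems are of independent interest, and they give explicit ranges. So that nothing is lost, we also prove the following in Section \ref{sec:ranges}. It is not used in the proof of Theorem \ref{thm:main}.

\begin{atheorem}\label{thm:ranges}
Let $\cG$ be a braided stability groupoid and let the $U\cG$-module $A$ have polynomial degree $\le r$ in ranks $>d$.
\begin{enumerate}[\rm(i)]
\item Under \con{H3}$(k,a)$ with $k\ge1$, we have $\widetilde H_i^\cG(A)_n=0$ for $n>\max(d+i+1,\,ki+a+r)$.
\item Under the standard connectivity assumption, we have $\Tor_i(A,\Z)_n=0$ for $n>i+\max(d,r)$.
\end{enumerate}
In either case $A$ has derived representation stability, meaning that $\Tor_i(A,\Z)_n=0$ for $n\gg i$.
\end{atheorem}

This is \cite[Theorems C, 3.11 and 3.23]{MPP}, where the two parts have separate proofs and (i) requires $k\ge2$. We obtain both from one retraction and one long exact sequence. The quantitative form \cite[Theorem 4.1]{MPP} of Theorem \ref{thm:main} follows; see Corollary \ref{cor:quant}. Part (ii) is also the input from which the secondary stability theorem of \cite{MPP} is deduced, and we do not revisit that deduction.

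\subsection{Outline of the paper}

Section \ref{sec:prelim} contains the definitions and some standard lemmas. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:ranges} deals with explicit ranges.

\section{Preliminaries on stability categories}\label{sec:prelim}

In this section, we fix notation and collect the formal properties of central stability chains. The framework is that of \cite{RWW,Pa,MPP}.

\subsection{Stability categories and their modules}

A \emph{stability groupoid} $\cG$ is a sequence of groups $(G_n)_{n\in\N}$, regarded as a groupoid with object set $\N$, with a strict monoidal structure given by injections $\oplus\colon G_m\times G_n\to G_{m+n}$. One requires $G_0=1$, as well as an intersection condition that we will not use. We regard $G_m$ as a subgroup of $G_n$ via $x\mapsto x\oplus\id_{n-m}$.

Assume that $\cG$ has a braiding $b$. The category $U\cG$ has object set $\N$ and morphisms $U\cG(m,n)=G_n/G_{n-m}$ for $m\le n$, with none for $m>n$. By Randal-Williams--Wahl \cite[Proposition 1.8]{RWW}, $\oplus$ extends to a monoidal structure on $U\cG$ whose unit $0$ is initial, and the maps $\iota_n\colon0\to n$ satisfy
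\begin{equation}\label{eq:braid}
b_{m,n}(\id_m\oplus\iota_n)=\iota_n\oplus\id_m.
\end{equation}
The coset of $g\in G_n$ is the morphism $g(\iota_{n-m}\oplus\id_m)$. The extension of $\oplus$ is given by a formula in $\oplus$ and $b$, so braided monoidal functors respect it.

A \emph{$U\cG$-module} is a functor $A$ from $U\cG$ to abelian groups, and $A_n$ is its value in \emph{rank} $n$. We call $A$ \emph{bounded} if $A_n=0$ for all large $n$. Put $P_m=\Z U\cG(m,-)$, so that $P_0$ is the constant module. Direct sums of the $P_m$ are called \emph{free}. A module is \emph{generated in degrees $\le e$} if it is a quotient of a sum of modules $P_m$ with $m\le e$. It is \emph{presented in finite degree} if it is the cokernel of a map between free modules generated in finite degree.

\subsection{Central stability chains}

Let $I^pA$ be the left Kan extension of $A$ along $-\oplus p$. Thus $(I^pA)_n$ is generated by symbols $[f,a]$ with $f\colon m\oplus p\to n$ and $a\in A_m$. These are additive in $a$ and satisfy $[f(h\oplus\id_p),a]=[f,ha]$. Morphisms act by postcomposition on $f$, and $I^pP_m=P_{m+p}$. The map
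\[G_n\times_{G_{n-p}}U\cG(m,n-p)\longrightarrow U\cG(m\oplus p,n),\qquad (g,h)\longmapsto g(h\oplus\id_p)\]
is bijective, since both sides are $G_n/G_{n-p-m}$ or both are empty. Hence
\begin{equation}\label{eq:ind}
(I^pA)_n\cong\Ind_{G_{n-p}}^{G_n}A_{n-p},
\end{equation}
which we read as $0$ if $n<p$. In particular, $I^p$ is exact and preserves direct sums.

\begin{definition}
For $1\le j\le p$, let $\delta_j=\id_{j-1}\oplus\iota_1\oplus\id_{p-j}$. The \emph{central stability complex} $C^\cG(A)$ has $I^pA$ in degree $p\ge0$, with differential
\[\partial=\sum_{j=1}^p(-1)^{j-1}\partial_j,\qquad \partial_j[f,a]=[f(\id_m\oplus\delta_j),a].\]
We denote its homology by $H^\cG_p(A)$. The notation of \cite{MPP} is $\widetilde H^\cG_i=H^\cG_{i+1}$.

Put $W=C^\cG(P_0)$, so that $W_p=P_p$. Condition \con{H3}$(k,a)$ says that $H_{i+1}(W)_n=0$ whenever $i\ge-1$ and $n>ki+a$. Condition \con{H3} says that this holds for some $k$ and $a$.
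\end{definition}

For Theorem \ref{thm:main}, we only use that each $H_p(W)$ is bounded.

\begin{lemma}\label{lem:nak}
Let $M$ be a $U\cG$-module.
\begin{enumerate}[\rm(i)]
\item If $H_p^\cG(M)$ is generated in finite degree, then it is bounded.
\item If $H_0^\cG(M)$ and $H_1^\cG(M)$ are bounded, then $M$ is presented in finite degree. In particular, bounded modules are presented in finite degree.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $s\colon(I^pM)_n\to(I^{p+1}M)_{n+1}$ by $s[f,a]=[f\oplus\id_1,a]$. Then $\partial_js=s\partial_j$ for $j\le p$, and $\partial_{p+1}s$ is the action of $\id_n\oplus\iota_1$. So $\id_n\oplus\iota_1$ sends cycles to boundaries. Since $G_{n'}$ is transitive on $U\cG(n,n')$, every morphism $n\to n'$ with $n'>n$ factors through $\id_n\oplus\iota_1$. All such morphisms therefore act by zero on $H_p^\cG(M)$, which gives the claim.

(ii) The group $H^\cG_0(M)_n$ is the quotient of $M_n$ by everything coming from smaller ranks. Thus $M$ is generated in degrees $\le e$ if and only if $H_0^\cG(M)$ vanishes in ranks $>e$. Choose an exact sequence $0\to K\to F\to M\to0$ with $F$ free and generated in finite degree. Exactness of $H_1^\cG(M)\to H_0^\cG(K)\to H_0^\cG(F)$ shows that $K$ is generated in finite degree. The last assertion follows from \eqref{eq:ind}.
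\end{proof}

\subsection{Degree-wise coherence}

The category $U\cQ$ is \emph{degree-wise coherent} if, inside a module presented in finite degree, each submodule generated in finite degree is presented in finite degree. When this holds, we shorten ``presented in finite degree'' to \emph{coherent}.

\begin{lemma}\label{lem:coh}
If $U\cQ$ is degree-wise coherent, then the class of coherent modules is closed under kernels, cokernels, extensions, and the functors $I^p$.
\end{lemma}

\begin{proof}
The image of a map between coherent modules is coherent by hypothesis. Its kernel is then generated in finite degree by Schanuel's lemma, and so is coherent too. The case of cokernels is clear, and that of extensions is the horseshoe lemma. Finally, $I^p$ is exact, preserves sums, and sends $P_m$ to $P_{m+p}$.
\end{proof}

Consequently, the middle term of a five-term exact sequence is coherent if the other four are. Likewise, if one page of a first quadrant spectral sequence is coherent, then so is the abutment.

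\subsection{Homology of the kernels}

A \emph{stability short exact sequence} $1\to\cN\to\cG\to\cQ\to1$ consists of monoidal functors between stability groupoids that give a group extension in each rank, where $\cG$, $\cQ$, and the functor $\cG\to\cQ$ are braided. Since $U\cQ(m,n)=N_n\backslash U\cG(m,n)$, a $U\cQ$-module is the same as a $U\cG$-module on which all $N_n$ act trivially.

A morphism $f=g(\iota_{n-m}\oplus\id_m)$ of $U\cG$ determines a homomorphism
\[c_f\colon N_m\longrightarrow N_n,\qquad x\longmapsto g(\id_{n-m}\oplus x)g^{-1}.\]
It is independent of the choice of $g$, functorial in $f$, and satisfies $fx=c_f(x)f$. Let $X$ be a nonnegatively graded complex of $U\cG$-modules. Using the maps $c_f$, the bar complexes of the groups $N_n$ with coefficients in $X$ form a double complex of $U\cG$-modules. We write $\HH_*(\cN;X)$ for its total homology, or $H_*(\cN;X)$ if $X$ is a single module. Inner automorphisms act trivially on hyperhomology, so these are $U\cQ$-modules. We have the two usual spectral sequences of $U\cQ$-modules:
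\begin{align}
E^1_{p,q}=H_q(\cN;X_p)&\Longrightarrow\HH_{p+q}(\cN;X),\label{eq:ss1}\\
E^2_{p,q}=H_p(\cN;H_q(X))&\Longrightarrow\HH_{p+q}(\cN;X).\label{eq:ss2}
\end{align}

\begin{lemma}\label{lem:shapiro}
For each $U\cG$-module $A$ and each $q$, applying $H_q(\cN;-)$ termwise to $C^\cG(A)$ gives the complex of $U\cQ$-modules $C^\cQ(H_q(\cN;A))$.
\end{lemma}

\begin{proof}
Given $f\colon m\oplus p\to n$, put $f'=f(\id_m\oplus\iota_p)$. By \eqref{eq:braid} and naturality of $b$, we have $c_{f'}(x)=c_f(x\oplus\id_p)$. Hence $a\mapsto[f,a]$ is equivariant along $c_{f'}$, and this pair induces a map
\[\phi_f\colon H_q(N_m;A_m)\longrightarrow H_q(N_n;(I^pA)_n).\]
The identities
\[\phi_{ef}=e_*\phi_f,\qquad \phi_{f(h\oplus\id_p)}=\phi_fh_*,\qquad \phi_{f(\id_m\oplus\delta_j)}=(\partial_j)_*\phi_f\]
hold already for the underlying pairs. The first shows in particular that $\phi_f$ depends only on the image $\bar f$ of $f$ in $U\cQ$. So $[\bar f,z]\mapsto\phi_f(z)$ defines a map of complexes of $U\cQ$-modules.

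By \eqref{eq:ind}, $(I^pA)_n$ is the direct sum of the subgroups $[g,A_{n-p}]$ over $g\in G_n/G_{n-p}$. The group $N_n$ permutes these with orbit set $Q_n/Q_{n-p}$. The stabilizers are $gN_{n-p}g^{-1}$, because $Q_{n-p}\to Q_n$ is injective. By Shapiro's lemma, our map is an isomorphism.
\end{proof}

\subsection{Polynomial modules}

Put $\Sigma^pA=A(-\oplus p)$ and $\Sigma=\Sigma^1$. The morphisms $\id\oplus\iota_p$ give a map $A\to\Sigma^pA$. For $p=1$, its kernel and cokernel are denoted $\ker A$ and $\coker A$. In general, it is the composite
\begin{equation}\label{eq:comp}
A\longrightarrow\Sigma A\longrightarrow\dots\longrightarrow\Sigma^pA
\end{equation}
of the maps $\Sigma^t(A\to\Sigma A)$ for $0\le t<p$. These have kernels $\Sigma^t\ker A$ and cokernels $\Sigma^t\coker A$.

\begin{definition}
A module has \emph{polynomial degree $\le-1$ in ranks $>d$} if it vanishes in ranks $>d$. (This is called degree $-\infty$ in \cite{MPP}.) Recursively, $A$ has \emph{polynomial degree $\le r$ in ranks $>d$} if $\ker A$ vanishes in ranks $>d$ and $\coker A$ has polynomial degree $\le r-1$ in ranks $>d-1$. If this holds for some $d$, we say that $A$ has \emph{eventual degree $\le r$}. \emph{Finite polynomial degree} means eventual degree $\le r$ for some $r$.
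\end{definition}

By induction on $r$, eventual degree depends only on the restriction of a module to large ranks.

\begin{lemma}\label{lem:shift}
If $A$ has polynomial degree $\le r$ in ranks $>d$, then so does $\Sigma A$.
\end{lemma}

\begin{proof}
By \eqref{eq:braid}, the automorphism $\id\oplus b_{1,1}$ of $\Sigma^2A$ carries the map $\Sigma A\to\Sigma^2A$ given by $\id\oplus\id_1\oplus\iota_1$ to the one given by $\id\oplus\iota_1\oplus\id_1$. So $\Sigma\ker A\cong\ker\Sigma A$ and $\Sigma\coker A\cong\coker\Sigma A$. Now induct on $r$.
\end{proof}

We write $\otimes$ for the rankwise tensor product of modules.

\begin{lemma}\label{lem:mu}
There is a chain map $\mu\colon C^\cG(A)\to W\otimes A$ whose component in degree $p$ is isomorphic to $I^p(A\to\Sigma^pA)$.
\end{lemma}

\begin{proof}
Define $I^p\Sigma^pA\to P_p\otimes A$ by $[f,a]\mapsto f(\iota_m\oplus\id_p)\otimes fa$. In rank $n$, this is the standard isomorphism $\Ind_{G_{n-p}}^{G_n}\Res A_n\cong\Z[G_n/G_{n-p}]\otimes A_n$. Its composite with $I^pA\to I^p\Sigma^pA$ is
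\[\mu[f,a]=f(\iota_m\oplus\id_p)\otimes f(\id_m\oplus\iota_p)a.\]
For any $u\colon p'\to p$, replacing $f$ by $f(\id_m\oplus u)$ precomposes the first factor with $u$ and leaves the second unchanged. Taking $u=\delta_j$ shows that $\mu$ is a chain map.
\end{proof}

\section{Representation stability via coherence}\label{sec:main}

In this section, we prove Theorem \ref{thm:main}. We fix a stability short exact sequence with $U\cQ$ degree-wise coherent. We begin with Quillen's argument under a weakened hypothesis.

\begin{proposition}\label{prop:quillen}
Let $A$ be a $U\cG$-module. If $\HH_j(\cN;C^\cG(A))$ is coherent for all $j$, then $H_i(\cN;A)$ is coherent for all $i$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shapiro}, the spectral sequence \eqref{eq:ss1} takes the form
\begin{equation}\label{eq:quillen}
E^2_{p,q}=H^\cQ_p(H_q(\cN;A))\Longrightarrow\HH_{p+q}:=\HH_{p+q}(\cN;C^\cG(A)).
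\end{equation}
Suppose inductively that $H_q(\cN;A)$ is coherent for $q<i$. Then each entry in the rows $q<i$ is coherent by Lemma \ref{lem:coh}, and hence bounded by Lemma \ref{lem:nak}(i).

Let $p\in\{0,1\}$, and let $F_p\subseteq\HH_{p+i}$ be the step of the filtration with $F_p/F_{p-1}=E^\infty_{p,i}$. The quotient $\HH_{p+i}/F_p$ is built from finitely many entries in rows $q<i$, so it is bounded. Thus $F_p$ is the kernel of a map of coherent modules, and its quotient $E^\infty_{p,i}$ is generated in finite degree.

From the second page on, no differential leaves the position $(p,i)$, and the finitely many that enter it start in rows $q<i$. So $E^2_{p,i}$ surjects onto $E^\infty_{p,i}$ with bounded kernel, and is also generated in finite degree. By Lemma \ref{lem:nak}(i), $E^2_{0,i}$ and $E^2_{1,i}$ are bounded. By Lemma \ref{lem:nak}(ii), $H_i(\cN;A)$ is coherent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
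Let $A$ have eventual degree $\le r$. We prove the theorem for all $i$ at once, by induction on $r$. If $r=-1$, then each $H_i(\cN;A)$ is bounded and hence coherent.

Let $r\ge0$. Replacing $A$ by zero in small ranks preserves its eventual degree, and replaces $H_i(\cN;A)$ by a submodule with bounded quotient. So we may assume that $\ker A=0$. The maps \eqref{eq:comp} are then injective, and Lemma \ref{lem:mu} gives a short exact sequence of complexes
\begin{equation}\label{eq:key}
0\longrightarrow C^\cG(A)\longrightarrow W\otimes A\longrightarrow D\longrightarrow0,\qquad D_p\cong I^p(\Sigma^pA/A).
\end{equation}

In each rank, $W$ is a complex of free abelian groups. By \con{H3} and the universal coefficient theorem, each $H_q(W\otimes A)$ is bounded. By \eqref{eq:ss2}, so is each $\HH_j(\cN;W\otimes A)$.

The module $\Sigma^pA/A$ has a finite filtration with quotients $\Sigma^t\coker A$, and these have eventual degree $\le r-1$ by Lemma \ref{lem:shift}. By induction and Lemma \ref{lem:coh}, each $H_q(\cN;\Sigma^pA/A)$ is coherent. By Lemmas \ref{lem:shapiro} and \ref{lem:coh}, so is
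\[H_q(\cN;D_p)\cong I^pH_q(\cN;\Sigma^pA/A).\]
By \eqref{eq:ss1}, so is each $\HH_j(\cN;D)$.

The long exact sequence of \eqref{eq:key} now shows that each $\HH_j(\cN;C^\cG(A))$ is coherent, and Proposition \ref{prop:quillen} completes the proof.
\end{proof}

\section{Stable ranges via a retraction}\label{sec:ranges}

In this section, we prove Theorem \ref{thm:ranges} and make Theorem \ref{thm:main} quantitative. We no longer assume that $\ker A=0$.

\subsection{Convolution and Tor groups}

Let $A\star B$ be the Day convolution \cite{Day} of two $U\cG$-modules, that is, the left Kan extension of $(l,m)\mapsto A_l\otimes B_m$ along $\oplus\colon U\cG\times U\cG\to U\cG$. It is a monoidal product with unit $P_0$, it preserves colimits in each variable, and $A\star P_m=I^mA$. We extend it to complexes by totalizing, so that $C^\cG(A)=A\star W$. The proof of Lemma \ref{lem:mu} shows that $\mu\colon A\star P_m\to P_m\otimes A$ is natural in $P_m$. It therefore gives a chain map $\mu\colon A\star X\to X\otimes A$ for every complex $X$ of free modules.

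The isomorphism $b_{m,l}\colon m\oplus l\to l\oplus m$ is natural in $l\in U\cG$. For automorphisms this is part of the definition of a braiding. For $\iota_t\oplus\id_l$, the hexagon identity and \eqref{eq:braid} give
\[b_{m,t+l}(\id_m\oplus\iota_t\oplus\id_l)=(\id_t\oplus b_{m,l})(\iota_t\oplus\id_{m+l})=(\iota_t\oplus\id_{l+m})b_{m,l}.\]
Thus $P_m\star B\cong B\star P_m$ naturally in $B$. It follows that convolution with a free module on either side is exact, and that for complexes $B$ and $X$ we have
\begin{equation}\label{eq:commute}
(I^mB)\star X\cong I^m(B\star X).
\end{equation}

Let $\Z=\coker(P_1\to P_0)$, a module concentrated in rank $0$. The modules $\Tor_p(A,\Z)$ are the left derived functors of $A\mapsto H_0^\cG(A)=A\star\Z$. By the exactness just noted, they equal $H_p(A\star X)$ for any free resolution $X$ of $\Z$.

The \emph{standard connectivity assumption} of Galatius--Kupers--Randal-Williams \cite{GKRW} asks that the $n$th splitting complex have no reduced homology below degree $n-2$. For $n\ge1$, its augmented chain complex, shifted up by two, is the rank $n$ part of the normalized bar complex computing $\Tor_*(\Z,\Z)$. So the assumption says precisely that
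\begin{equation}\label{eq:koszul}
\Tor_p(\Z,\Z)_n=0\qquad\text{for }n>p.
\end{equation}

\subsection{A vanishing line}

The complexes $A\star X\star X$ and $(X\otimes A)\star X$ below are modeled on the double complexes of \cite[Section 3]{MPP}. Condition (c) makes it unnecessary to compare their spectral sequences.

\begin{proposition}\label{prop:line}
Let $k\ge1$ and $c$ be constants, and let $X$ be a nonnegatively graded complex of $U\cG$-modules such that:
\begin{enumerate}[\rm(a)]
\item $X_0=P_0$, and $X_p$ is free and generated in degrees $\le p$;
\item $H_p(X)_n=0$ for $n>kp+c$;
\item some chain map $X\star X\to X$ restricts on $X_0\star X=X$ to a map homotopic to the identity.
\end{enumerate}
If $A$ has polynomial degree $\le r$ in ranks $>d$, then $H_p(A\star X)_n=0$ for $n>\max(d+p,\,kp+c+r)$.
\end{proposition}

\begin{proof}
We induct on $r$. If a module $B$ vanishes in ranks $>e$, then $B\star X_p$ vanishes in ranks $>e+p$, by (a) and \eqref{eq:ind}. This settles the case $r=-1$.

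Let $r\ge0$ and $Y=\cone(\mu\colon A\star X\to X\otimes A)$. The functor $-\star X$ preserves cones, short exact sequences, and quasi-isomorphisms of nonnegatively graded complexes. By (c), $H_p(A\star X)$ is a retract of the middle term of the exact sequence
\[H_{p+1}(Y\star X)\longrightarrow H_p(A\star X\star X)\longrightarrow H_p((X\otimes A)\star X).\]
It remains to bound the outer terms.

The right term is filtered by subquotients of $H_j(X\otimes A)\star X_{p-j}$ for $0\le j\le p$. By (b) and the universal coefficient theorem, these vanish in ranks $>kj+c+p-j$, and hence in ranks $>kp+c$.

For the left term, put $K_m=\cone(A\to\Sigma^mA)$. By \eqref{eq:comp}, in the derived category $K_m$ is an iterated extension of the modules $\Sigma^t\coker A$ in degree $0$ and $\Sigma^t\ker A$ in degree $1$. Apply Lemma \ref{lem:shift} and the induction hypothesis to the former, and the first paragraph to the latter. This gives
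\[H_s(K_m\star X)_n=0\qquad\text{for }n>\max(d+s-1,\,ks+c+r-1).\]
Now filter $Y$ by the homological degree $j$ of $X$. The graded piece for $j=0$ is acyclic. For $j\ge1$, it is a sum of complexes $I^mK_m$ with $m\le j$, shifted up by $j$. By \eqref{eq:commute}, such a summand contributes $I^mH_{p+1-j}(K_m\star X)$ to the left term. This vanishes in ranks greater than
\[\max\big(d+p,\;kp+c+r-(k-1)(j-1)\big),\]
which is at most the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ranges}]
(i) Take $X=W$ and $c=a-k$. The isomorphisms $P_p\star P_q\cong P_{p+q}$ form a chain map $W\star W\to W$, because the faces of $p\oplus q$ are the $p$ faces of the first summand followed by the $q$ faces of the second. This verifies (c). Now apply Proposition \ref{prop:line} with $p=i+1$.

To deduce derived representation stability, consider the modules $B$ for which every $H^\cG_p(B)$ is bounded. They are generated in finite degree, and the kernel of a surjection between two of them is again such a module. They include $A$, and by \eqref{eq:commute} and \con{H3} they include all free modules generated in finite degree. So $A$ has a resolution by free modules each generated in finite degree, and every $\Tor_i(A,\Z)$ is bounded.

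(ii) We construct a free resolution $X$ of $\Z$ satisfying (a), starting from $X_0=P_0$. Given $X_{p-1}$, let $L\subseteq X_{p-1}$ be the next syzygy. There is an exact sequence
\[\Tor_p(\Z,\Z)\longrightarrow H_0^\cG(L)\longrightarrow H_0^\cG(X_{p-1}).\]
By \eqref{eq:koszul}, $L$ is generated in degrees $\le p$, so we can choose $X_p$ as required. Condition (b) holds with $k=1$ and $c=0$. The complex $X\star X$ consists of free modules and has $H_0=\Z\star\Z=\Z$. The identity of $\Z$ therefore lifts to a chain map $X\star X\to X$. Its restriction to $X_0\star X$ also lifts the identity of $\Z$, so it is homotopic to $\id_X$. Thus Proposition \ref{prop:line} applies.
\end{proof}

\subsection{Ranges for the homology of the kernels}

A \emph{coherence function} for $U\cQ$ is a function $\Theta\colon\N^3\to\N$ with the following property. Whenever $\widetilde H_{-1}^\cQ(M)$ vanishes in ranks $>u$ and $\widetilde H_0^\cQ(M)$ vanishes in ranks $>v$, the module $\widetilde H_j^\cQ(M)$ vanishes in ranks $>\Theta(u,v,j)$.

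\begin{corollary}\label{cor:quant}
Consider a stability short exact sequence in which $\cG$ satisfies \con{H3}$(k,a)$ with $k\ge1$ and $U\cQ$ has a coherence function $\Theta$. Let $A$ have polynomial degree $\le r$ in ranks $>d$. Suppose that $g_i,r_i\in\N$ satisfy
\[g_i\ge\max(d+i,\,ki-k+a+r),\qquad r_i\ge\max(d+i+1,\,ki+a+r)\]
for all $i$, and
\[g_i\ge\Theta(g_q,r_q,i-q),\qquad r_i\ge\Theta(g_q,r_q,i-q+1)\]
for all $q<i$. Then $\widetilde H^\cQ_{-1}(H_i(\cN;A))$ vanishes in ranks $>g_i$, and $\widetilde H^\cQ_0(H_i(\cN;A))$ vanishes in ranks $>r_i$.
\end{corollary}

\begin{proof}
The two modules are the entries $E^2_{0,i}$ and $E^2_{1,i}$ of \eqref{eq:quillen}. By Theorem \ref{thm:ranges}(i) and \eqref{eq:ss2}, the abutment $\HH_j$ vanishes in ranks $>\max(d+j,\,kj-k+a+r)$. So $E^\infty_{0,i}$ and $E^\infty_{1,i}$ vanish in the asserted ranks. For $p\in\{0,1\}$, no differential leaves $(p,i)$ from the second page on. Those that enter it start at subquotients of $\widetilde H^\cQ_{p+i-q}(H_q(\cN;A))$ with $q<i$. By induction on $i$, these vanish in ranks $>\Theta(g_q,r_q,p+i-q)$.
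\end{proof}

The bounds in \cite[Theorem 4.1]{MPP} satisfy these inequalities, so that theorem follows.

\end{document}
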